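\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ssl}{\mathsf{s}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\wto}{\stackrel{w}{\to}}

\title{Sliding blocks estimators of rare events: short proofs by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{DN} proved that sliding blocks statistics of rare events are asymptotically normal and at least as efficient as their disjoint blocks counterparts. We give a short proof, which starts from the fact that a sliding blocks sum is an average of identically distributed disjoint blocks sums. The variance inequality is then an instance of convexity. Its extension to ratio estimators needs one application of the Cauchy--Schwarz inequality, and no sign or mixing condition. The same identity shortens the proof that the disjoint blocks, sliding blocks and runs estimators of the extremal index share one limit law: a single pair count replaces the separate covariance calculations.

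\medskip\noindent
\emph{AMS subject classifications:} Primary 62G32; secondary 62M10, 60F17.

\noindent
\emph{Keywords:} asymptotic efficiency, convexity, extremal index, sliding blocks, time series.
\end{abstract}

\section{Introduction}

Many estimators of the extremal dependence of a stationary time series are built from blocks
\[
Y_{n,j}:=(X_{n,j},\ldots,X_{n,j+s_n-1}),\qquad 1\le j\le n-s_n+1,
\]
of standardized observations $X_{n,i}$, which typically vanish unless an extreme event occurs. A statistic $g(Y_{n,j})$ can be summed over all $j$, which gives sliding blocks, or over $j=1,s_n+1,2s_n+1,\ldots$ only, which gives disjoint blocks.

The limit theory for disjoint blocks is due to \citet{DR}. Gains from sliding blocks were found by \citet{RSF} for a particular estimator, and by \citet{ZVB} for block maxima. The general result for rare events is that of \citet{DN}, henceforth DN. Sliding blocks statistics are asymptotically normal (DN, Theorems 2.1, 2.3 and 2.4), and their asymptotic variance does not exceed the one for disjoint blocks (DN, Theorems 2.5 and 2.6). As an application, three estimators of the extremal index have the same limit law (DN, Theorem 3.1). For regularly varying series, \citet{CK1,CK2} later proved equality of the limit variances for large classes of cluster functionals, and \citet{ChK} expanded the difference between sliding and disjoint blocks statistics. These later results rely on the tail process, whose existence is not assumed in the theorems just listed.

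Our first aim is a simple proof of the variance comparison. DN expand both variances into autocovariances and, following \citet{ZVB}, construct auxiliary random weights to show that the difference is non-negative. For ratio estimators they add a second expansion, which they control by a sign condition on $g$ and a mixing inequality. We instead sort the sliding blocks by their starting point modulo $s_n$. This writes the sliding blocks sum as an average of $s_n$ copies of the disjoint blocks sum, and neither expansion is needed. The device of writing a statistic as an average of simpler ones and applying Jensen's inequality goes back to \citet[Section 5]{Hoe}. In hindsight, the non-negative quantity constructed in DN is a multiple of the gap in this inequality.

Our second aim is to simplify the application to the extremal index. DN prove a bivariate limit theorem for each of the three estimators and calculate the covariance matrices entry by entry (their Propositions B.2--B.4 and Lemma B.5). We show that, within a big block, each numerator is close in $L^2$ to the indicator that the block contains an exceedance. The common variance can then be read off in one line.

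All six theorems are proved here under their original or weaker hypotheses. For asymptotic normality we claim no new idea. One direct application of Bernstein's blocking method suffices, so that the abstract theorems in Appendix A of DN are bypassed; the tightness step is the same as theirs. The only results quoted are a standard decoupling inequality and textbook limit theory for independent summands.

Section \ref{sec:sliding} states the limit theorem, Subsection \ref{sec:compare} the variance comparison, and Section \ref{sec:index} the result on the extremal index. Appendix \ref{app:abstract} contains the blocking proposition and the quoted results, and Appendix \ref{app:proofs} the proofs. We write $\|\cdot\|_2$ for the $L^2$-norm, $\wto$ for weak convergence, and $P^*$, $E^*$ for outer probability and expectation. Unspecified limits refer to $n\to\infty$.

\section{Limit theorems for sliding blocks statistics}\label{sec:sliding}

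Let $(X_{n,i})_{1\le i\le n}$ take values in a normed space. Let $\GG$ be a class of measurable real functions of blocks with measurable envelope $g_{\max}:=\sup_{g\in\GG}|g|$. Given a big block length $r_n$, a small block length $l_n$ and constants $b_n(g)>0$, put
\[
m_n:=\Big\lfloor\frac{n-s_n+1}{r_n}\Big\rfloor,\qquad
V_n(g):=\frac1{b_n(g)}\sum_{j=1}^{r_n}g(Y_{n,j}),\qquad
p_n:=P\{\exists g\in\GG:V_n(g)\ne0\}.
\]
The process of interest is
\[
\bar Z_n(g):=\frac1{\sqrt{p_n}\,b_n(g)}\sum_{j=1}^{n-s_n+1}\big(g(Y_{n,j})-Eg(Y_{n,j})\big),\qquad g\in\GG,
\]
and $Z_n$ is defined likewise with the sum stopped at $j=m_nr_n$. With $\mathcal B_{n,i}^j:=\sigma(X_{n,i},\ldots,X_{n,j})$, the mixing coefficients are
\[
\beta_{n,k}:=\sup_{1\le i\le n-k-1}E\Big[\sup_{B\in\mathcal B_{n,i+k+1}^n}\big|P(B\mid\mathcal B_{n,1}^i)-P(B)\big|\Big].
\]
All conditions in this section are those of DN.
\begin{itemize}
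\item[\bf(A1)] Each row $(X_{n,i})_{1\le i\le n}$ is stationary.
\item[\bf(A2)] $s_n\le l_n=o(r_n)$, $r_n=o(n)$, $p_n\to0$ and $r_n=o(\sqrt{p_n}\inf_{g\in\GG}b_n(g))$.
\item[\bf(MX)] $m_n\beta_{n,l_n-s_n}\to0$.
\item[\bf(D0)] Each $V_n$ is a separable process.
\item[\bf(C)] $(m_n/p_n)\Cov(V_n(g),V_n(g'))\to c(g,g')\in\mathbb R$ for all $g,g'\in\GG$.
\end{itemize}
One of two moment conditions is needed. Let $S_n(g):=\sum_{j=1}^{r_n}|g(Y_{n,j})|$.
\begin{itemize}
\item[\bf(M1)] $g_{\max}$ is bounded, and $E\big(\sum_{j=1}^{r_n}\ind{g(Y_{n,j})\ne0}\big)^2=O(p_nb_n^2(g)/m_n)$ for all $g\in\GG$.
\item[\bf(M2)] For some $\delta>0$ and all $g\in\GG$, one has $m_nl_nP\{S_n(g)\ne0\}=o(r_np_nb_n^2(g))$ and
\begin{equation}\label{eq:mom}
E[S_n(g)^{2+\delta}]=O(p_nb_n^2(g)/m_n).
\end{equation}
\end{itemize}
Process convergence requires control of the size of $\GG$.
\begin{itemize}
\item[\bf(D1)] $\GG$ is totally bounded for a semi-metric $\rho$ such that
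\[
\lim_{\eta\downarrow0}\limsup_{n\to\infty}\sup_{\rho(g,g')<\eta}\frac{m_n}{p_n}E(V_n(g)-V_n(g'))^2=0.
\]
\item[\bf(D2)] $\lim_{\eta\downarrow0}\limsup_n\int_0^\eta\sqrt{\log N_n^{[\,]}(\epsilon)}\,d\epsilon=0$. Here $N_n^{[\,]}(\epsilon)$ is the least size of a partition of $\GG$ into sets $\GG'$ with $(m_n/p_n)E^*\sup_{g,g'\in\GG'}(V_n(g)-V_n(g'))^2\le\epsilon^2$.
\item[\bf(D3)] $\lim_{\eta\downarrow0}\limsup_nP^*\{\int_0^\eta\sqrt{\log N_n^{\rm cov}(\epsilon)}\,d\epsilon>\tau\}=0$ for all $\tau>0$. Here $N_n^{\rm cov}(\epsilon)$ is the $\epsilon$-covering number of $\GG$ for the semi-metric $\big(p_n^{-1}\sum_{i=1}^{m_n}(V_{n,i}^*(g)-V_{n,i}^*(g'))^2\big)^{1/2}$, and the $V_{n,i}^*$ are independent copies of $V_n$.
\end{itemize}

\begin{theorem}\label{thm:clt}
Assume (A1), (A2), (MX) and (D0).
\begin{itemize}
\item[(i)] Under (C) and either (M1) or (M2), the finite dimensional distributions of $Z_n$ and of $\bar Z_n$ converge to those of a centered Gaussian process $Z$ with covariance function $c$.
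\item[(ii)] Assume either (M1), or (M2) with $b_n(g)=b_n$ not depending on $g$ and with \eqref{eq:mom} valid for $g_{\max}$ too. Then $\sup_{g\in\GG}|Z_n(g)-\bar Z_n(g)|\to0$ in outer probability. If (C), (D1) and one of (D2) and (D3) hold as well, then $Z_n\wto Z$ and $\bar Z_n\wto Z$ in $\ell^\infty(\GG)$.
\end{itemize}
\end{theorem}

\subsection{Comparing sliding and disjoint blocks}\label{sec:compare}

Fix one function $g$ and constants $a_n>0$. Let $I_{n,j}:=\ind{X_{n,j}\ne0}$ and $v_n:=EI_{n,1}$. We compare
\[
T_n^{\ssl}:=\frac1{nv_ns_na_n}\sum_{j=1}^{n-s_n+1}g(Y_{n,j})
\quad\text{and}\quad
T_n^{\sd}:=\frac1{nv_na_n}\sum_{i=0}^{\lfloor n/s_n\rfloor-1}g(Y_{n,is_n+1})
\]
as estimators of $\xi:=\lim ET_n^{\ssl}$. We also compare the ratio estimators $\tilde T_n^\sharp:=nv_nT_n^\sharp/\sum_{j=1}^{n-s_n+1}I_{n,j}$, $\sharp\in\{\ssl,\sd\}$, which do not involve the unknown $v_n$.

As in DN, suppose that $r_n\le n-s_n+1$ and that $q_n:=r_n/s_n$ is an integer. The contributions of one big block to the two numerators and to the denominator are
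\[
K_n^{\ssl}:=\frac1{s_n}\sum_{j=1}^{r_n}g(Y_{n,j}),\qquad
K_n^{\sd}:=\sum_{i=0}^{q_n-1}g(Y_{n,is_n+1}),\qquad
N_n:=\sum_{j=1}^{r_n}I_{n,j}.
\]
Whenever the limits exist in $\mathbb R$, define
\[
c^{(\sharp)}:=\lim\frac{\Var K_n^\sharp}{r_nv_na_n^2},\qquad
c^{(\sharp,v)}:=\lim\frac{\Cov(K_n^\sharp,N_n)}{r_nv_na_n},\qquad
c^{(v)}:=\lim\frac{EN_n^2}{r_nv_n}.
\]
The asymptotic variances that DN compare, at the rate $\sqrt{nv_n}$, are $c^{(\sharp)}$ for $T_n^\sharp$ and
\[
\tilde c^{(\sharp)}:=c^{(\sharp)}+\xi^2c^{(v)}-2\xi c^{(\sharp,v)}
\]
for $\tilde T_n^\sharp$.

\begin{theorem}\label{thm:compare}
Assume (A1), $r_n/s_n\in\mathbb N$, and that $c^{(\ssl)}$ and $c^{(\sd)}$ exist.
\begin{itemize}
\item[(i)] Then $c^{(\ssl)}\le c^{(\sd)}$.
\item[(ii)] Suppose that $c^{(v)}$, $c^{(\ssl,v)}$ and $c^{(\sd,v)}$ exist too, and that
\begin{itemize}
\item[(a)] $s_n=o(r_n)$, or
\item[(b)] $g$ is bounded, $c^{(\ssl)}>0$ and $s_n=o(r_na_n)$.
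\end{itemize}
Then $c^{(\ssl,v)}=c^{(\sd,v)}$, and hence $\tilde c^{(\sd)}-\tilde c^{(\ssl)}=c^{(\sd)}-c^{(\ssl)}\ge0$.
\end{itemize}
\end{theorem}

Part (i) is Theorem 2.5 of DN. Their Theorem 2.6, and the remark after it, give the conclusion of (ii) under (b) and further assumptions: a constant sign of $g$, $s_nv_n\to0$, and a bound on a sum of mixing coefficients. Under (a), which is already part of (A2), even boundedness of $g$ is unnecessary.

The proof rests on shifting the big block by $t\in\{0,\ldots,s_n-1\}$. Let
\[
D_{n,t}:=\sum_{i=0}^{q_n-1}g(Y_{n,t+is_n+1}),\qquad N_{n,t}:=\sum_{j=t+1}^{t+r_n}I_{n,j}.
\]
Every $j\in\{1,\ldots,r_n\}$ has exactly one representation $j=t+is_n+1$. Moreover, $(D_{n,t},N_{n,t})$ is a function of $(X_{n,t+1},\ldots,X_{n,t+r_n})$, and the function is the same for all $t$. Therefore, under (A1),
\begin{equation}\label{eq:avg}
K_n^{\ssl}=\frac1{s_n}\sum_{t=0}^{s_n-1}D_{n,t}
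\qquad\text{and}\qquad
(D_{n,t},N_{n,t})\stackrel{d}{=}(K_n^{\sd},N_n)\quad\text{for all }t.
\end{equation}

This identity also gives a comparison for finite samples. If $s_n$ divides $n+1$, take $r_n=n-s_n+1$. Then $T_n^\sharp=K_n^\sharp/(nv_na_n)$, and Jensen's inequality shows that $E\varphi(T_n^{\ssl})\le E\varphi(T_n^{\sd})$ for every convex loss $\varphi\ge0$.

\section{Estimators of the extremal index}\label{sec:index}

Let $(X_t)_{t\in\mathbb Z}$ be a real stationary series with extremal index $\theta\in(0,1]$, and let $u_n$ be thresholds. Write $M_{i,j}:=\max(X_i,\ldots,X_j)$ and take $X_{n,j}=I_{n,j}:=\ind{X_j>u_n}$, so that $v_n=P\{X_1>u_n\}$. The mixing coefficients of this array are bounded by those of the series. The disjoint blocks, sliding blocks and runs estimators are
\[
\hat\theta_n^\sharp:=\frac{\sum_{j=1}^{n-s_n+1}\kappa_{n,j}^\sharp}{\sum_{j=1}^{n-s_n+1}I_{n,j}},\qquad\sharp\in\{\sd,\ssl,\sr\},
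\]
where, with $J_{n,j}:=\ind{M_{j,j+s_n-1}>u_n}$,
\[
\kappa_{n,j}^{\sd}:=J_{n,j}\ind{s_n\text{ divides }j-1},\qquad
\kappa_{n,j}^{\ssl}:=\frac{J_{n,j}}{s_n},\qquad
\kappa_{n,j}^{\sr}:=I_{n,j}\ind{M_{j+1,j+s_n-1}\le u_n}.
\]
The first and the third go back to \citet{H91,H93}; for their asymptotic normality see also \citet{WN}. The pre-asymptotic targets of the estimators are
\[
\theta_n^{\sd}=\theta_n^{\ssl}:=\frac{P\{M_{1,s_n}>u_n\}}{s_nv_n},\qquad
\theta_n^{\sr}:=P(M_{2,s_n}\le u_n\mid X_1>u_n).
\]
We again use the conditions of DN.
\begin{itemize}
\item[\bf($\theta$1)] $v_n\to0$, $nv_n\to\infty$ and $s_n\to\infty$. There are integers $r_n$ with $s_n=o(r_n)$, $r_nv_n\to0$, $r_n=o(\sqrt{nv_n})$ and $(n/r_n)\beta_{n,s_n-1}\to0$.
\item[\bf($\theta$2)] $(r_nv_n)^{-1}E\big(\sum_{j=1}^{r_n}I_{n,j}\big)^2\to c<\infty$.
\item[\bf($\theta$P)] There are bounds $e_n(k)\ge P(X_k>u_n\mid X_0>u_n)$ with limits $e(k):=\lim_ne_n(k)$ such that $\sum_{k=1}^{r_n}e_n(k)\to\sum_{k=1}^\infty e(k)<\infty$.
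\item[\bf(B$_\sharp$)] $\theta_n^\sharp-\theta=o((nv_n)^{-1/2})$.
\end{itemize}

\begin{theorem}\label{thm:index}
Under ($\theta$1), ($\theta$2) and ($\theta$P), the three variables $\sqrt{nv_n}(\hat\theta_n^\sharp-\theta_n^\sharp)$, $\sharp\in\{\sd,\ssl,\sr\}$, differ from each other by $o_P(1)$. For each $\sharp$ for which (B$_\sharp$) holds,
\[
\sqrt{nv_n}(\hat\theta_n^\sharp-\theta)\wto\mathcal N\big(0,\theta(\theta c-1)\big).
\]
\end{theorem}

The second assertion is Theorem 3.1 of DN, and the first explains why the three limits agree. For related results under regular variation, see \citet{CK2} and \citet{ChK}.

\appendix

\section{A central limit theorem in an abstract setting}\label{app:abstract}

To treat sliding and disjoint blocks together, we let the function applied to $Y_{n,j}$ depend periodically on $j$.

\begin{proposition}\label{prop:clt}
Assume (A1), (MX), $s_n\le l_n=o(r_n)$ and $r_n=o(n)$. Let $\zeta_{n,j}=f_{n,j}(Y_{n,j})$, where the measurable real functions $f_{n,j}$ are periodic in $j$ with a period that divides $l_n$ and $r_n$. Put $A_n:=\sum_{j=1}^{r_n}|\zeta_{n,j}|$ and suppose that
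\begin{itemize}
\item[\bf(L)] $m_nE[A_n^2\ind{A_n>\epsilon}]\to0$ for all $\epsilon>0$,
\item[\bf(S)] $m_nEA_n^2=o(r_n/l_n)$,
\item[\bf(V)] $m_n\Var\big(\sum_{j=1}^{r_n}\zeta_{n,j}\big)\to\sigma^2\in[0,\infty)$.
\end{itemize}
Then $\sum_{j=1}^{n-s_n+1}(\zeta_{n,j}-E\zeta_{n,j})\wto\mathcal N(0,\sigma^2)$. The same holds for the sum stopped at $j=m_nr_n$.
\end{proposition}

Besides the Lindeberg--Feller theorem, we quote two results. The second is needed only for Theorem \ref{thm:clt}(ii).
\begin{itemize}
\item[\bf(F1)] Take $m$ stretches of the $n$th row, with at least $k$ observations between consecutive stretches. Their joint law is within total variation distance $m\beta_{n,k}$ of the product of their laws \citep[Lemma 2]{Eb}.
\item[\bf(F2)] Assume (D0), (C), (D1) and one of (D2) and (D3). Suppose that $\sup_{g\in\GG}|V_n(g)|/\sqrt{p_n}$ is bounded by a random variable that satisfies (L). Then, for any $k_n\le m_n$, the sums of independent processes $p_n^{-1/2}\sum_{i=1}^{k_n}(V_{n,i}^*-EV_{n,i}^*)$ are asymptotically tight in $\ell^\infty(\GG)$. This is Theorem 2.11.9 of \citet{VW} under (D2), and their Theorems 2.11.1 and 1.5.7 under (D3). As in DN, (D0) provides the measurability required there.
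\end{itemize}

\section{Proofs}\label{app:proofs}

We mostly drop the index $n$. If $W_1,\ldots,W_k$ are non-negative and identically distributed, then discarding the cross terms gives
\begin{equation}\label{eq:super}
EW_1^2\le k^{-1}E(W_1+\cdots+W_k)^2.
\end{equation}
\citet{DR} and DN use this inequality to remove small blocks. We also use it to control the shifts in \eqref{eq:avg}.

\subsection{Proofs of Appendix \ref{app:abstract}}

\begin{proof}[Proof of Proposition \ref{prop:clt}]
Write $\sum_j\zeta_j=\sum_{i=1}^mU_i+\sum_{i=1}^m\Delta_i+R$. Here $U_i$ is the sum of the first $r-l$ terms with $(i-1)r<j\le ir$, $\Delta_i$ is the sum of the other $l$ such terms, and $R$ has fewer than $r$ terms. The pairs $(U_i,\Delta_i)$ are identically distributed. The stretches of observations that determine consecutive $U_i$ are separated by $l-s+1$ observations. For the $\Delta_i$ the number is $r-l-s+1$, which eventually exceeds $l-s$. By (F1) and (MX), we may treat the summands as independent when finding the limit law of either sum.

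Since $EA\le\epsilon+\epsilon^{-1}E[A^2\ind{A>\epsilon}]$, condition (L) implies $EA\to0$. Thus $E|R-ER|\le2EA\to0$. Next, apply \eqref{eq:super} to the sums of $|\zeta_j|$ over $\lfloor r/l\rfloor$ consecutive intervals of length $l$. By (S),
\[
mE\Delta_1^2\le mEA^2/\lfloor r/l\rfloor\to0.
\]
Hence $\sum_i(\Delta_i-E\Delta_i)\to0$ in probability, and (V) yields $m\Var U_1\to\sigma^2$. Finally, once $EA\le\epsilon$, we have $|U_1-EU_1|\le A+\epsilon$ and so
\[
(U_1-EU_1)^2\ind{|U_1-EU_1|>2\epsilon}\le4A^2\ind{A>\epsilon}.
\]
By (L) and the Lindeberg--Feller theorem, $\sum_i(U_i-EU_i)\wto\mathcal N(0,\sigma^2)$.
\end{proof}

\subsection{Proofs of Section \ref{sec:sliding}}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
(i) For $\zeta_j=g(Y_j)/(\sqrt p\,b(g))$ the period is 1 and $A=S(g)/(\sqrt p\,b(g))$. Under (M1), $mEA^2=O(1)$, and by (A2) $A$ is bounded by constants tending to 0. This gives (S) and (L). Under (M2),
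\[
mEA^{2+\delta}=O\big((\sqrt p\,b(g))^{-\delta}\big)\to0
\]
by (A2), which gives (L). The bound $S(g)^2\le S(g)^{2+\delta}+\ind{S(g)\ne0}$ and (M2) give (S).

For a linear combination of finitely many such arrays, $A$ is at most a constant times the maximum of the individual $A$'s, so (L) and (S) persist. Condition (V) follows from (C). Now apply Proposition \ref{prop:clt} and the Cram\'er--Wold device.

(ii) The same arguments show that $\bar A:=S(g_{\max})/(\sqrt p\inf_gb(g))$ satisfies (L). Hence $E^*\sup_g|Z_n(g)-\bar Z_n(g)|\le2E\bar A\to0$.

Split $Z_n$ into the contributions of the odd and of the even big blocks. Within each part, the underlying stretches are separated by $r-s+1$ observations. By (F1), (MX) and (F2), both parts are asymptotically tight, and so is their sum. Together with (i), this proves weak convergence \citep[Theorem 1.5.4]{VW}.
\end{proof}

\subsection{Proofs of Subsection \ref{sec:compare}}

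\begin{proof}[Proof of Theorem \ref{thm:compare}]
(i) By \eqref{eq:avg} and convexity, $\Var K^{\ssl}\le s^{-1}\sum_t\Var D_t=\Var K^{\sd}$.

(ii) Assume (a), that is, $q\to\infty$. The variable $N-N_t$ is the difference of two sums of $t<s$ consecutive indicators, so \eqref{eq:super} gives $\|N-N_t\|_2\le2q^{-1/2}\|N\|_2$. By \eqref{eq:avg} and the Cauchy--Schwarz inequality,
\[
\big|\Cov(K^{\ssl},N)-\Cov(K^{\sd},N)\big|
=\Big|\frac1s\sum_{t=0}^{s-1}\Cov(D_t,N-N_t)\Big|
\le\frac2{\sqrt q}\big(\Var K^{\sd}\cdot EN^2\big)^{1/2}=o(rva).
\]
Thus $c^{(\ssl,v)}=c^{(\sd,v)}$.

It remains to note that (b) implies (a). The bounded variable $g(Y_1)$ is constant outside an event of probability at most $sv$. Hence $\Var K^{\sd}\le q^2\Var g(Y_1)=O(qrv)$, and $c^{(\sd)}\ge c^{(\ssl)}>0$ forces $a^2=O(q)$. Since $qa\to\infty$, it follows that $q\to\infty$.
\end{proof}

\subsection{Proofs of Section \ref{sec:index}}

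Condition ($\theta$P) is used only through
\begin{equation}\label{eq:eps}
\varepsilon_n:=\sum_{k=1}^{r}\min(k/s,1)\,P(X_k>u\mid X_0>u)\to0.
\end{equation}
To see this, fix $k_0$. Then $\varepsilon_n\le k_0^2/s+\sum_{k_0<k\le r}e_n(k)\to\sum_{k>k_0}e(k)$, which is arbitrarily small for large $k_0$.

We may assume that $s$ divides $r$. Indeed, replacing $r$ by $s\lfloor r/s\rfloor\sim r$ preserves ($\theta$1) and \eqref{eq:eps}. It also preserves ($\theta$2) with the same $c$, because by \eqref{eq:super} the sum of the fewer than $s$ discarded indicators has second moment $o(rv)$.

Let $K^\sharp:=\sum_{j=1}^r\kappa_j^\sharp$, so that $EK^\sharp=rv\theta_n^\sharp$. For $\sharp\in\{\sd,\ssl\}$ this agrees with Subsection \ref{sec:compare}, with $g(Y_j)=J_j$. Put $B:=\ind{N\ge1}$.

\begin{lemma}\label{lem:one}
For each $\sharp\in\{\sd,\ssl,\sr\}$, one has $E(K^\sharp-B)^2=o(rv)$ and $EK^\sharp-EB=o(rv)$.
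\end{lemma}

\begin{proof}
Cut $\{1,\ldots,r\}$ into $q=r/s$ cells of length $s$. Then $K^{\sd}$ counts the cells that contain an exceedance, and $B=\ind{K^{\sd}\ge1}$. Therefore $(K^{\sd}-B)^2\le K^{\sd}(K^{\sd}-1)$, which is at most twice the number of pairs of exceedance times $i<i+k$ in different cells. Each cell has $\min(k,s)$ indices $i$ for which $i+k$ lies outside it. By \eqref{eq:eps},
\[
E(K^{\sd}-B)^2\le2q\sum_{k=1}^r\min(k,s)P\{X_0>u,X_k>u\}=2rv\varepsilon_n=o(rv).
\]
The other two cases reduce to this one, because $sv=o(rv)$.

For sliding blocks, let $B_t:=\ind{N_t\ge1}$ and note that $P\{B_t\ne B\}\le2sv$. By \eqref{eq:avg},
\[
\|K^{\ssl}-B\|_2\le\frac1s\sum_{t=0}^{s-1}\big(\|D_t-B_t\|_2+\|B_t-B\|_2\big)\le\|K^{\sd}-B\|_2+\sqrt{2sv}.
\]

The exceedances counted by $K^{\sr}$ are at least $s$ apart, so $K^{\sr}\le K^{\sd}$. If $M_{r+1,r+s-1}\le u$, then the last exceedance in $\{1,\ldots,r\}$, if there is one, is counted, so $K^{\sr}\ge B$. Thus $|K^{\sr}-B|\le K^{\sd}-B+\ind{M_{r+1,r+s-1}>u}$ and
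\[
\|K^{\sr}-B\|_2\le\|K^{\sd}-B\|_2+\sqrt{sv}.
\]

For $\sharp\in\{\sd,\sr\}$, the variable $K^\sharp-B$ is an integer, whence $E|K^\sharp-B|\le E(K^\sharp-B)^2$. Since $EK^{\ssl}=EK^{\sd}$, the assertion on the means follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $\lambda_j$ be a linear combination of $\kappa_j^{\sd},\kappa_j^{\ssl},\kappa_j^{\sr}$ and $I_j$ with fixed coefficients, and put
\[
\Lambda:=\sum_{j=1}^r\lambda_j,\qquad
\Xi(\lambda):=\frac1{\sqrt{nv}}\sum_{j=1}^{n-s+1}(\lambda_j-E\lambda_j).
\]
We apply Proposition \ref{prop:clt} to $\zeta_j=\lambda_j/\sqrt{nv}$, with period $s$ and $l=2s$. Condition ($\theta$1) gives the requirements on the block lengths, (MX) and $m\sim n/r$. It also gives (L), since $A$ is bounded by a constant times $r/\sqrt{nv}\to0$. By ($\theta$2), Lemma \ref{lem:one} and $EB\le EN=rv$, the first two moments of $N$ and of each $K^\sharp$ are $O(rv)$. So $mEA^2=O(1)$, which gives (S), and $(E\Lambda)^2=O((rv)^2)=o(rv)$. Consequently,
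\begin{equation}\label{eq:Xi}
\Xi(\lambda)\wto\mathcal N(0,\sigma^2)\qquad\text{whenever}\qquad E\Lambda^2/(rv)\to\sigma^2.
\end{equation}

The choice $\lambda=I$ shows that $\Xi(I)=O_P(1)$, and hence $Q_n:=(nv)^{-1}\sum_{j=1}^{n-s+1}I_j\to1$ in probability. Because $\sum_{j=1}^{n-s+1}E\kappa_j^\sharp$ differs from $(n-s+1)v\theta_n^\sharp$ by at most 1,
\begin{equation}\label{eq:ratio}
\sqrt{nv}(\hat\theta_n^\sharp-\theta_n^\sharp)=\frac{\Xi(\kappa^\sharp)-\theta_n^\sharp\,\Xi(I)+o(1)}{Q_n}.
\end{equation}
By Lemma \ref{lem:one}, $\theta_n^\sharp=EB/(rv)+o(1)$ for all three estimators. The same lemma and \eqref{eq:Xi} with $\sigma^2=0$ show that the three variables $\Xi(\kappa^\sharp)$ differ by $o_P(1)$. This proves the first assertion.

Under (B$_\sharp$), we have $\theta_n^\sharp\to\theta$. Hence $EB/(rv)\to\theta$, and the numerator in \eqref{eq:ratio} equals $\Xi(\kappa^\sharp-\theta I)+o_P(1)$. Since $B^2=B$ and $BN=N$,
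\[
\frac{E(B-\theta N)^2}{rv}=\frac{EB-2\theta EN+\theta^2EN^2}{rv}\to\theta-2\theta+\theta^2c=\theta(\theta c-1).
\]
By Lemma \ref{lem:one} and the triangle inequality, $E(K^\sharp-\theta N)^2/(rv)$ has the same limit. The second assertion now follows from \eqref{eq:Xi}, \eqref{eq:ratio} and (B$_\sharp$).
\end{proof}

\end{document}
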